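\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand\tint{{\textstyle\int}}
\newcommand{\bu}{{\bf u}}
\renewcommand{\ker}{\mathop{\rm Ker}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\corank}{corank}

\begin{document}

\title{On complete integrability of the stationary equations\\ of bi-Hamiltonian systems of PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

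\begin{abstract}
We prove that a compatible pair of local Poisson structures $(H_0,H_1)$
induces a compatible pair on the space of solutions of every regular stationary
equation of its Lenard-Magri hierarchy.
We then give a criterion for the Lenard-Magri integrals to be complete there
in the sense of Liouville, in terms of the finite-dimensional Lie algebras $\ker(H_0-zH_1)$.
No Lax pair is assumed, and the number of fields and the orders of the operators are arbitrary.
This is applied to the two field hierarchies of De Sole, Kac and Turhan,
and to dispersive pencils with a semisimple hydrodynamic limit.
\end{abstract}

\section{Introduction}\label{sec:1}

The starting point of this paper is the work of De Sole, Kac and Turhan \cite{DSKT13,DSKT14}.
For a compatible pair of local Poisson structures $(H_0,H_1)$,
they give conditions under which the Lenard-Magri recursion \cite{Mag78}
can be solved at every step, and they obtain several families of integrable two field systems.
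Recall that \emph{integrable} means here that there are infinitely many integrals of motion in involution.
This does not say that there are enough of them, and by itself it produces no solution of the PDE.

Since Novikov \cite{Nov74} and Lax \cite{Lax75}, both points are tested on the
\emph{stationary equations} $X=0$, where $X$ is a linear combination of flows of the hierarchy.
The solutions of this ODE form a finite-dimensional manifold $M$, invariant under all the flows.
If the integrals of motion are complete on $M$ in the sense of Liouville,
then the whole hierarchy is solved on $M$ by quadratures.
For KdV this gives the finite-gap solutions.
Completeness has been proved for a number of particular hierarchies,
starting from a Lax operator or from explicit separating coordinates
\cite{GD79,Dic03,FMPZ00,SBM24,BKM24}.
Here we derive it from the two Poisson structures alone.

First, we show that every local Poisson structure preserved by $X$ induces a Poisson
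structure on $M$, and that the correspondence is linear (see Theorem \ref{thm:descent}).
Hence every regular stationary equation of a bi-Hamiltonian hierarchy carries a compatible pair.

Second, we determine when the Lenard-Magri integrals are complete.
Let $H(z)=H_0-zH_1$, $z\in\mb P^1$, and suppose that all these operators are non-degenerate.
The solutions of the linear ODE $H(z)F=0$ form a finite-dimensional Lie algebra $\mf g(z)$,
which up to isomorphism does not depend on the generic function $\bu(x)$ substituted in the coefficients.
Let $\ind\mf g(z)$ be the least dimension of the centralizer of one of its elements.
Suppose that the Lenard-Magri scheme gives $r$ sequences,
and that $\mf g(z)$ is reductive for all but finitely many $z$.
We prove that, on stationary manifolds in general position,
the Lenard-Magri integrals are complete if and only if
\begin{equation}\label{eq:main}
\ind\mf g(z)=r\quad\text{for all } z\in\mb P^1
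\end{equation}
(see Corollary \ref{cor:main}, and Theorem \ref{thm:main} for a version with weaker assumptions).
This condition involves neither $X$ nor $M$.
The key point is that $X$ acts on $\mf g(z)$ by a derivation, which
moves in all inner directions as the stationary solution varies (Lemma \ref{lem:transport}).

We apply these results to all the hierarchies of \cite{DSKT14}.
Their stationary equations are Liouville integrable.
The Lenard-Magri integrals suffice except in one case, where exactly one more integral is needed
(see Section \ref{sec:4}).
In Section \ref{sec:5} we treat arbitrary pencils with a semisimple hydrodynamic limit
and non-zero central invariants.
For them no condition on the Lie algebras has to be checked,
once a generic multiple of the $x$-translation is added to $X$.

The Hamiltonian form of stationary flows goes back to \cite{BN76}, see also \cite{Mok88},
and second Poisson structures for them were found in examples in \cite{AFW87,FMPZ00}.
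Our construction is close in spirit to the brackets on conservation laws of \cite{KKV04}.
The finite-dimensional completeness criterion that we use is Bolsinov's \cite{Bol92},
and condition \eqref{eq:main} is modelled on his condition for pencils of Lie algebras.
The linearization of a pencil at a point is taken from \cite{BI14}.
The Lie algebra $\mf g(z)$ is the isotropy algebra of Poisson geometry;
for $W$-algebras it appears in \cite{FOT93},
and the Virasoro pencil on the circle was studied in \cite{GZ94}.
As far as we know, no completeness theorem for general local pencils was available.

All functions in this paper are holomorphic, and the base field is $\mb C$.

\section{Poisson structures on stationary manifolds}\label{sec:2}

\subsection{Some identities for a Poisson structure}\label{sec:2.1}

Let $\mc V$ be an algebra of differential functions in $\bu=(u_1,\dots,u_\ell)$, see \cite{BDSK09}.
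We assume that its elements are functions on a connected, possibly multi-sheeted, domain in the jet space,
each depending on finitely many $u_i^{(n)}$ and not on $x$.
Thus they can be evaluated along a germ $\bu(x)$ at $x=0$.
We call $\mc V$ \emph{algebraic} if it is a finitely generated \'etale extension
of the algebra of differential polynomials. This is the case for the hierarchies of \cite{DSKT14}.
As in that paper, the densities of local functionals may lie in a larger algebra.

If $A$ is a function or an operator with coefficients in $\mc V$,
we denote by $\partial_PA$ its derivative along the evolutionary vector field with characteristic $P$.
For a Poisson structure $H$ and vector functions $F,G$ of $x$, independent of $\bu$, let
\begin{equation}\label{eq:B}
B(F,G)=\delta\tint G\cdot HF\,,
\qquad\text{so that}\quad
\tint B(F,G)\cdot P=\tint G\cdot(\partial_PH)F\,.
\end{equation}
This is a skew-symmetric bidifferential operator.
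For $X\in\mc V^\ell$ let $D$ be its Fr\'echet derivative, $DP=\partial_PX$.
Recall that $X$ \emph{preserves} $H$ if
\begin{equation}\label{eq:S1}
\partial_XH=DH+HD^*\,.
\end{equation}

\begin{lemma}\label{lem:identities}
For all $E,F,G$ we have
\begin{align}
&HB(F,G)=(\partial_{HF}H)G-(\partial_{HG}H)F\,,\label{eq:J1}\\
&B(E,B(F,G))+(\partial_{HE}B)(F,G)+\text{cyclic permutations}=0\,.\label{eq:J2}
\end{align}
If $X$ preserves $H$, then along any solution of $X=0$ we have $DH=-HD^*$ and
\begin{equation}\label{eq:S2}
D^*B(F,G)=B(D^*F,G)+B(F,D^*G)+(\partial_{HF}D^*)G-(\partial_{HG}D^*)F\,.
\end{equation}
\end{lemma}
\begin{proof}
The Jacobi identity for $H$ says that the cyclic sum of $\tint B(F,G)\cdot HE$ vanishes \cite{Dor93}.
Isolating $E$ by integration by parts, we get \eqref{eq:J1}.
Taking the variational derivative, we get \eqref{eq:J2},
since $B(F,G)$ has self-adjoint Fr\'echet derivative.
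Finally, by \eqref{eq:S1},
$$
\tint B(F,G)\cdot X=\tint D^*G\cdot HF+\tint G\cdot HD^*F\,.
$$
Take the variational derivative, use the symmetry of the second derivative of $X$, and set $X=0$.
This gives \eqref{eq:S2}.
\end{proof}

\subsection{Regular operators and stationary manifolds}\label{sec:2.2}

Let $A$ be an $\ell\times\ell$ matrix differential operator with coefficients holomorphic near $x=0$.
The Lagrange identity
\begin{equation}\label{eq:lagrange}
\varphi\cdot AP-P\cdot A^*\varphi=\partial\langle\varphi,P\rangle_A
\end{equation}
defines a bidifferential expression $\langle\varphi,P\rangle_A$.
It is constant when $AP=0$ and $A^*\varphi=0$.
We call a family of such operators \emph{regular} if, on a small disc and locally in the parameters,
\begin{enumerate}[(i)]
\item $A$ and $A^*$ have right inverses depending holomorphically on the parameters;
\item $\ker A$ and $\ker A^*$ are vector bundles of finite rank, dual under $\langle\cdot\,,\cdot\rangle_A$.
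\end{enumerate}
By the classical theory of linear ODE, this holds if $A$, up to multiplication by invertible operators,
is triangular with monic diagonal entries. The rank is then the sum of their orders.
It also holds if the order of $A_{ij}$ is at most $m_i+n_j$
and the matrix of coefficients of $\partial^{m_i+n_j}$ is invertible.
A non-degenerate operator over a differential field can be brought to the above triangular form
\cite[Sec.~2]{DSKT14}.
Hence a non-degenerate operator $A$ over $\mc V$ is regular along all germs whose jet lies outside a hypersurface,
and its kernel has dimension $\deg(A)$, the degree of the Dieudonn\'e determinant.

\begin{definition}\label{def:M}
A \emph{regular stationary manifold} of $X\in\mc V^\ell$ is a connected complex manifold $M$
with a family of germs $\bu(x;m)$, $m\in M$, solving $X=0$, such that
$D$ is regular along this family and differentiation in $m$ identifies $T_mM$ with $\ker D$.
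\end{definition}

By (ii) we then have $T_m^*M=\ker D^*$, and we shall use this identification without comment.
Since $\bu'\in\ker D$, the $x$-translation is a vector field on $M$.
If the system $X=0$ can be solved for the highest derivatives, its solutions form such a manifold.
In general we have the following.

\begin{lemma}\label{lem:existence}
Let $\mc V$ be algebraic, and let $\bu_0$ be a solution of $X=0$ along which $D$ is non-degenerate.
Then every irreducible component of the space of solutions that contains $\bu_0$
has a dense open subset which is a regular stationary manifold.
\end{lemma}
\begin{proof}
A component is a minimal prime $\mf p$ over the differential ideal $[X]\subset\mc V$.
It is a differential ideal. Let $L$ be the field of fractions of $\mc V/\mf p$.
A linear dependence over $L$ among the rows of $D$ and their left multiples by powers of $\partial$
would specialize to one along $\bu_0$.
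Hence $D$ is non-degenerate over $L$, say of degree $d$.
The space of K\"ahler differentials of $L$ is a quotient of $L[\partial]^\ell/L[\partial]^\ell D$,
which has dimension $d$.
So $L$ is the function field of a variety $M$ of dimension at most $d$, with a vector field $\partial$.
Its trajectories are solutions of $X=0$.
On a dense open subset $D$ is regular and $T_mM$ embeds in $\ker D$.

It remains to show that $\dim M\geq d$.
Taylor expansion gives a formal solution $\mc V\to L[[x]]$ with kernel $\mf p$.
On $L[[x]]^\ell$ the operator $D$ is surjective, with $d$-dimensional kernel.
Therefore this solution extends, order by order, to a solution over $L[[x]][[t_1,\dots,t_d]]$
whose $t$-derivatives at $t=0$ form a basis of $\ker D$.
The kernel of the corresponding homomorphism is a prime ideal between $[X]$ and $\mf p$, so it equals $\mf p$.
The $t$-derivatives at $t=0$, $x=0$ thus give $d$ linearly independent derivations of $L$.
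\end{proof}

\subsection{The induced Poisson structure}\label{sec:2.3}

Recall that the kernel of a Poisson bivector at a point is a Lie algebra, called the isotropy algebra.
Its bracket is the linear part of the bivector at that point.

\begin{theorem}\label{thm:descent}
Let $M$ be a regular stationary manifold of $X$,
and let $H$ be any local Poisson structure preserved by $X$.
\begin{enumerate}[(a)]
\item
The map $\pi_H:\,T^*M\to TM$, $\varphi\mapsto H\varphi$, is a Poisson structure on $M$.
It depends linearly on $H$, so compatible structures induce compatible structures.
\item
The isotropy algebra of $\pi_H$ at $m$ is $\ker H\cap\ker D^*$, with the bracket $B$ up to a sign.
\item
Let $\tint f$ be conserved by $X$, that is, $\partial_Xf=\partial J_f$.
Then the flux $J_f$ is a first integral of the stationary equation, and $dJ_f=\delta f$ on $M$.
Hence its Hamiltonian vector field is the restriction of $H\delta f$.
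Here $f$ may depend on $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
Introduce odd differential variables $\varphi_1,\dots,\varphi_\ell$,
and the odd derivation $\mc Q$, commuting with $\partial$, defined by
$$
\mc Q(\bu)=H\varphi\,,\qquad \mc Q(\varphi)=-\tfrac12B(\varphi,\varphi)\,.
$$
Equations \eqref{eq:J1} and \eqref{eq:J2} say that $\mc Q^2=0$.
Consider the Lagrangian $\Lambda=\varphi\cdot X$. By \eqref{eq:S1},
$$
\tint\mc Q(\Lambda)=\tfrac12\tint\varphi\cdot(\partial_XH-DH-HD^*)\varphi=0\,,
$$
so that $\mc Q(\Lambda)=\partial N$ for some $N$.

Write $q=(\bu,\varphi)$, and let ${\rm d}$ be the vertical differential on the jet space.
Every vertical $1$-form can be written in a unique way as $E+\partial\Theta$,
where $E=\sum_iE_i\,{\rm d}q_i$ contains no derivatives of the ${\rm d}q_i$.
For ${\rm d}\Lambda=E+\partial\Theta$, equation \eqref{eq:lagrange} shows that, up to signs,
the $E_i$ are the components of $X$ and $D^*\varphi$, and $\Theta=\langle\varphi,{\rm d}\bu\rangle_D$.
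Thus the solutions of the Euler-Lagrange equations $E_i=0$ lying over $M$
form the odd cotangent bundle $\Pi T^*M$, and $\Theta$ is its Liouville form.

Apply the Lie derivative $L_{\mc Q}$ to this decomposition:
$$
L_{\mc Q}E+\partial L_{\mc Q}\Theta=\pm\partial\,{\rm d}N\,.
$$
We have $L_{\mc Q}E=\sum_i\mc Q(E_i)\,{\rm d}q_i\pm E_i\,{\rm d}\mc Q(q_i)$.
Integrating the second terms by parts, we write it as $\widetilde E+\partial\Xi$.
Modulo the differential ideal generated by the $E_i$,
the form $\Xi$ vanishes and $\widetilde E$ equals $\sum_i\mc Q(E_i)\,{\rm d}q_i$.
By uniqueness of the decomposition, $\widetilde E=0$ and $\Xi+L_{\mc Q}\Theta=\pm{\rm d}N$.
The first equation shows that $\mc Q$ is tangent to $\Pi T^*M$.
The second shows that $L_{\mc Q}\Theta$ is exact there, so $\mc Q$ preserves the canonical symplectic form.

A symplectic vector field of degree $1$ on $\Pi T^*M$ is the Schouten bracket with a bivector,
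and its square is zero if and only if the bivector is Poisson, see e.g.\ \cite{Roy02}.
The bivector is read off from the action on the functions on $M$.
Since $\mc Q(\bu)=H\varphi$, it is $\pi_H$ up to a sign. This proves (a).
On the subspace $H\varphi=0$ of a fibre, the Schouten bracket with $\pi_H$
is the Chevalley-Eilenberg differential of the isotropy algebra.
There $\mc Q(\varphi)=-\frac12B(\varphi,\varphi)$, which proves (b).

For (c), note that $\partial J_f=0$ on solutions of $X=0$.
Write $\partial_Pf=\delta f\cdot P+\partial(RP)$, where $R$ is a differential operator.
Differentiating $\partial_Xf=\partial J_f$ in an arbitrary direction $P$, at a solution of $X=0$, we get
$$
P\cdot D^*\delta f+\partial\langle\delta f,P\rangle_D+\partial(RDP)=\partial(\partial_PJ_f)\,.
$$
Since $P$ is arbitrary, $D^*\delta f=0$ and $\partial_PJ_f=\langle\delta f,P\rangle_D+RDP$.
For $P\in\ker D$ this is the claim.
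\end{proof}

\section{Completeness of the Lenard-Magri integrals}\label{sec:3}

\subsection{The integrals on a stationary manifold}\label{sec:3.1}

Let $(H_0,H_1)$ be a compatible pair, and let $H(z)=H_0-zH_1$, $H(\infty)=H_1$.
Suppose that we are given $r$ Lenard-Magri sequences:
\begin{equation}\label{eq:LM}
H_0\delta h_0^a=0\,,\qquad X_k^a:=H_1\delta h^a_k=H_0\delta h^a_{k+1}\,,
\qquad a=1,\dots,r,\ k\in\mb Z_+\,.
\end{equation}
All the $\tint h^a_k$ are in involution for both brackets, see \cite[Sec.~2]{DSKT14}.
Each flow $X^a_k$ is Hamiltonian for every member of the pencil, since
$H(z)\sum_{j\leq k}z^j\delta h^a_j=-z^{k+1}X^a_k$.
Let
\begin{equation}\label{eq:X}
X=Y-s\bu'\,,\qquad s\in\mb C\,,
\end{equation}
where $Y$ is a finite linear combination of the $X^a_k$.
Then $X$ preserves every $H(z)$ and conserves every $\tint h^a_k$.

Let $M$ be a regular stationary manifold of $X$, of dimension $d$.
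We always assume that $\delta h^1_0,\dots,\delta h^r_0$ are linearly independent along the solutions in $M$.
By Theorem \ref{thm:descent}, we get a Poisson pencil $\pi(z)=\pi_0-z\pi_1$ on $M$.
The fluxes $I^a_k$ of the $h^a_k$ are first integrals, which we call the \emph{Lenard-Magri integrals}.
They satisfy
\begin{equation}\label{eq:LMonM}
\pi_0\,dI^a_0=0\,,\qquad \pi_1\,dI^a_k=\pi_0\,dI^a_{k+1}=X^a_k|_M\,.
\end{equation}
Let $\mc L\subset T_m^*M$ be the span of their differentials.
We call them \emph{complete} if at some point, hence at a generic one,
$\pi_0$ has corank $r$ and $\dim\mc L=\frac12(d+r)$.

\begin{proposition}\label{prop:quadratures}
If the Lenard-Magri integrals are complete, then near a generic point of $M$
the stationary equation and all the PDE $\frac{d\bu}{dt}=X^a_k$ are solved by quadratures.
\end{proposition}
\begin{proof}
This is Liouville's argument.
The common level sets of the $I^a_k$ have dimension $\frac12(d-r)=\dim\pi_0\mc L$.
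So the commuting vector fields $X^a_k$, which are tangent to them, span their tangent spaces.
The vector field $\bu'$ is also tangent to the level sets, and it commutes with the $X^a_k$.
Choose a frame among the $X^a_k$. The dual $1$-forms on a level set are closed,
and their primitives depend linearly on $x$ and on all the times.
\end{proof}

We recall the Jordan-Kronecker theorem, see e.g.\ \cite{Tho91}.
A pencil of skew-symmetric forms is a direct sum of blocks of two kinds.
A \emph{Jordan block} has size $2k$. It is non-degenerate except for one value of $z$,
where the kernel has dimension $2$.
This kernel is isotropic for the other forms of the pencil if and only if $k>1$.
A \emph{Kronecker block} has size $2k+1$ and corank $1$ for all $z$.
Its kernel is spanned by a polynomial vector of degree $k$,
whose coefficients span an isotropic subspace of dimension $k+1$.

\begin{lemma}[cf.\ \cite{Bol92}]\label{lem:JK}
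At any point of $M$ we have $\corank\pi(z)\geq r$ for all $z$.
If $\corank\pi_0=r$, then $\mc L$ is the sum of the above isotropic subspaces of the Kronecker blocks,
and $2\dim\mc L=d+r-j$, where $j$ is the total size of the Jordan blocks.
Consequently, the Lenard-Magri integrals are complete if and only if at some point
$\corank\pi(z)=r$ for all $z\in\mb P^1$.
\end{lemma}
\begin{proof}
By \eqref{eq:LMonM}, the $r$ series $\sum_kz^kdI^a_k$ are killed by $\pi(z)$,
and their constant terms are independent. So there are at least $r$ Kronecker blocks.
If $\corank\pi_0=r$, there are exactly $r$,
and these series form a basis of $\ker\pi(z)$ over $\mb C[[z]]$.
So do the polynomial vectors of the Kronecker blocks.
Hence the coefficients of the two bases have the same span.
\end{proof}

\subsection{The Lie algebra of a Poisson structure}\label{sec:3.2}

Let $H$ be a Poisson structure, and let $\mf g=\ker H$ along a germ $\bu(x)$.
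By \eqref{eq:J1} and \eqref{eq:J2}, $\mf g$ is a Lie algebra with the bracket $B$.
Suppose that $X$ preserves $H$ and that the germ solves $X=0$.
Then, by Lemma \ref{lem:identities}, $D^*$ restricts to a derivation $\theta$ of $\mf g$, and
\begin{equation}\label{eq:corank}
\ker\pi_H=\ker\theta\,.
\end{equation}
If $X=H\delta h$ is Hamiltonian, then $\theta$ is inner.
Indeed, let $S$ be the Fr\'echet derivative of $\delta h$. By \eqref{eq:B},
\begin{equation}\label{eq:inner}
D^*F=-SHF+B(\delta h,F)\,,
\end{equation}
and $\delta h\in\mf g$ along solutions of $X=0$. So $\theta=\ad\delta h$.

\begin{lemma}\label{lem:transport}
\begin{enumerate}[(a)]
\item
If $H$ is regular along a connected family of germs, then the Lie algebras $\mf g$ form a locally trivial family.
\item
Let $H$ be regular near a point $m_0$ of a regular stationary manifold $M$ of $X$.
Then the trivialization near $m_0$ can be chosen so that $\theta(m)$ stays in the affine space
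$\mc A=\theta(m_0)+\ad\mf g$, and the map
$$
\mathop{\rm Inn}(\mf g)\times M\to\mc A\,,\qquad (g,m)\mapsto g\,\theta(m)\,g^{-1}\,,
$$
is a submersion at $(1,m_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a tangent vector $P$ to the family, let $G_P$ be the solution of $HG_P=P$ given by a right inverse of $H$.
For a section $F$ of the bundle $\mf g$, let
$$
\nabla_PF=\partial_PF+B(G_P,F)\,.
$$
Since $HF=0$, we have $H\partial_PF=-(\partial_PH)F$, while $HB(G_P,F)=(\partial_PH)F$ by \eqref{eq:J1}.
So $\nabla$ is a connection on $\mf g$.
Equation \eqref{eq:J2}, with $E=G_P$ and the other two arguments in $\mf g$,
says that $\nabla$ preserves the bracket.
Parallel transport along the rays of a coordinate ball proves (a).

In (b) we have $DP=0$. Hence $HD^*G_P=-DHG_P=0$, that is, $D^*G_P\in\mf g$.
By \eqref{eq:S2}, for $F\in\mf g$,
$$
(\nabla_P\theta)F=(\partial_PD^*)F+B(G_P,D^*F)-D^*B(G_P,F)=-B(D^*G_P,F)\,.
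$$
Thus $\nabla_P\theta=-\ad(D^*G_P)$, and $\theta(m)$ stays in $\mc A$.
Now let $\Phi\in\mf g$ be arbitrary. Since $D$ is regular, we can solve $D^*G=\Phi$.
Then $P=HG$ satisfies $DP=-H\Phi=0$, so $P\in T_{m_0}M$. Also, $E=G-G_P$ lies in $\mf g$. Therefore
$$
\ad\Phi=\ad(D^*G_P)+\ad(\theta E)=-\nabla_P\theta+[\theta,\ad E]\,,
$$
which lies in the image of the differential of our map.
\end{proof}

For a Lie algebra $\mf g$ with a derivation $\theta$, let $\ind(\mf g,\theta)$ be the least dimension
of the kernel of an element of $\theta+\ad\mf g$, and let $\ind\mf g=\ind(\mf g,0)$.
We say that $(\mf g,\theta)$ has the \emph{codimension $2$ property}
if the elements with a larger kernel form a subset of codimension at least $2$ in $\theta+\ad\mf g$.
This holds for every $\theta$ if $\mf g$ is reductive.
Indeed, $\theta$ preserves the center and is inner on $[\mf g,\mf g]$,
and the non-regular elements of a semisimple Lie algebra have codimension $3$.

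\subsection{The criterion}\label{sec:3.3}

Denote by $\mf g(z)$ and $\theta(z)$ the Lie algebra and the derivation attached to $H(z)$,
and by $r(z)$ the least corank of $\pi(z)$ on $M$.
We say that $H(z)$ is \emph{regular on $M$} if every point of $M$ can be moved, by an $x$-translation,
to a point near which $H(z)$ is regular.

\begin{theorem}\label{thm:main}
Let $M$ be a regular stationary manifold of a vector field $X$ as in \eqref{eq:X}.
\begin{enumerate}[(a)]
\item
If $H(z)$ is regular near some point of $M$, then $r(z)=\ind(\mf g(z),\theta(z))$.
If, moreover, $X$ is Hamiltonian for $H(z)$, for instance if $s=0$, then $r(z)=\ind\mf g(z)$.
\item
Suppose that, for all but finitely many $z$, the operator $H(z)$ is regular on $M$,
and $(\mf g(z),\theta(z))$ has the codimension $2$ property at the points where it is regular.
Then, outside a proper analytic subset of $M$,
we have $\corank\pi(z)=r(z)$ for all $z\in\mb P^1$ simultaneously.
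\item
Under the assumption of (b), the Lenard-Magri integrals are complete
if and only if $r(z)=r$ for all $z\in\mb P^1$.
This condition is necessary without the assumption.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:corank}, the function $\corank\pi(z)$ is the pull-back of the function $\dim\ker$ on $\mc A$.
The latter is invariant under $\mathop{\rm Inn}(\mf g(z))$.
So Lemma \ref{lem:transport}(b) and \eqref{eq:inner} give (a).

Let $S_z\subset M$ be the set where $\corank\pi(z)>r(z)$.
It is a proper analytic subset, invariant under $x$-translations.
Under the assumption of (b), the same lemma shows that $S_z$ has codimension at least $2$
for all but finitely many $z$.
Let $r_0=\min_zr(z)$, and consider the analytic set
$$
\mc S=\{(z,m)\in\mb P^1\times M\,|\,\corank\pi(z)_m>r_0\}\,.
$$
The values of $z$ with $r(z)>r_0$ form a proper analytic, hence finite, subset $Z_0\subset\mb P^1$.
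Let $\mc C$ be an irreducible component of $\mc S$ not contained in $Z_0\times M$.
If $z$ is constant on $\mc C$, then $\mc C$ lies in one set $\{z\}\times S_z$.
Otherwise, infinitely many of the sets $S_z$ contain a fibre of $\mc C$, of dimension $\dim\mc C-1$.
In both cases $\dim\mc C\leq d-1$.
Since $\mb P^1$ is compact, the union of these components projects to a proper analytic subset of $M$.
Removing it, together with the sets $S_z$ for $z\in Z_0$, we get (b).
Part (c) follows from (b) and Lemma \ref{lem:JK}.
\end{proof}

If $\mc V$ is algebraic and $H(z)$ is non-degenerate, the jets along which it is regular
include the complement of a hypersurface, which is connected.
By Lemma \ref{lem:transport}(a), the isomorphism class of $\mf g(z)$ is the same at all of them.

\begin{corollary}\label{cor:main}
Let $\mc V$ be algebraic, let all the $H(z)$ be non-degenerate,
and let $\mf g(z)$ be reductive for all but finitely many $z$.
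Let $\delta h^1_0,\dots,\delta h^r_0\in\mc V^\ell$ be linearly independent over $\mb C$.
Then there is a proper subvariety $Z$ of a finite jet space with the following property.
For every linear combination $X$ of the flows $X^a_k$,
and every regular stationary manifold $M$ of $X$ not contained in $Z$,
the Lenard-Magri integrals are complete on $M$ if and only if \eqref{eq:main} holds.
\end{corollary}
\begin{proof}
Bring $H(z)$ to triangular form over the field of rational functions of $z$ and of the jets.
We get a hypersurface in $\mb C\times J^N$, where $J^N$ is a finite jet space,
outside which $H(z)$ is regular.
Let $W$ be the union of its components that are not of the form $z=\text{const}$.
A component of $W$ has, near a generic point, an equation $w=0$ of some order $k$ in the jets,
with $\partial w/\partial u_i^{(k)}\neq0$ for some $i$.
Then $\partial w$ depends on $u_i^{(k+1)}$, so $\partial$ is not tangent to this component.
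Hence the points where $W$ is singular or tangent to $\partial$ have codimension at least $2$
in $\mb C\times J^{N+1}$.
Their projection to $J^{N+1}$ lies in a proper subvariety $Z$.
If the jet of a solution is outside $Z$, then for each $z$ its nearby translates are outside $W$.
So all but finitely many members of the pencil are regular on $M\backslash Z$.

Enlarge $Z$ so that outside it the remaining members are regular too,
and the $\delta h^a_0$ remain independent.
Now apply Theorem \ref{thm:main} to $M\backslash Z$.
\end{proof}

\begin{remark}\label{rem:ssa}
Suppose that $H_0$ is strongly skew-adjoint over the field of fractions of $\mc V$,
and that the Lenard-Magri scheme works for a basis of its Casimirs.
Then $r=\deg(H_0)$ by \cite[Sec.~2]{DSKT14}.
So $r(0)=r$, and by semicontinuity $r(z)=r$ for all but finitely many $z$.
\end{remark}

\section{The hierarchies of the $6$-parameter family}\label{sec:4}

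Let $\bu=(u,v)$. The hierarchies of \cite[Sec.~4,~5]{DSKT14} come from pencils in the family
\begin{equation}\label{eq:family}
\begin{pmatrix}
a(u'+2u\partial)+\alpha\partial+c\partial^3 & av\partial+\beta\partial+\gamma\partial^2\\
a\partial\circ v+\beta\partial-\gamma\partial^2 & \epsilon\partial
\end{pmatrix}.
\end{equation}
Let $p=\epsilon c+\gamma^2$.
Each of these pencils has exactly one member $K$ with $a=0$, that is, with constant coefficients.
The determinant of its symbol is $\lambda^2(\alpha\epsilon-\beta^2+p\lambda^2)$.
Each of the other members can be brought to the form $a=1$, $\alpha=\beta=0$,
by a rescaling and a shift of $u$ and $v$.
In this form we let $Q=\epsilon u-\frac12v^2-\gamma v'$.
The member $H_0$ has $p=0$ and degree $2$.
In the notation of \cite{DSKT14}, there are $r=2$ sequences \eqref{eq:LM}:
the sequence $\tint v,0,0,\dots$, and the sequence $\tint h_1,\tint h_2,\dots$

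\begin{lemma}\label{lem:family}
Let $H$ be a member of the family \eqref{eq:family} with $a\neq0$.
\begin{enumerate}[(a)]
\item
If $p=0$, then $H$ is regular, with $2$-dimensional kernel, wherever $Q\neq0$.
\item
If $p\neq0$, then $H$ is regular along every germ, and $\dim\mf g=4$.
The center of $\mf g$ has dimension $1$, and every non-central element has a centralizer of dimension $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\epsilon\neq0$, an invertible row operation makes $H$ triangular,
with diagonal entries $p\partial^3+2Q\partial+Q'$ and $\epsilon\partial$ \cite[Lem.~3.1]{DSKT14}.
For $\epsilon=0$, a permutation of the rows makes it triangular,
with diagonal entries $\partial\circ v-\gamma\partial^2$ and $v\partial+\gamma\partial^2$.
This proves (a) and the first claims of (b).

By Lemma \ref{lem:transport}(a), we can compute $\mf g$ along a constant germ with $Q\neq0$.
By \eqref{eq:B},
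$$
B\big((f,g),(\tilde f,\tilde g)\big)=(\tilde ff'-f\tilde f',\ \tilde fg'-f\tilde g')\,.
$$
A basis of $\mf g$ is $T=(1,0)$, $C=(0,1)$ and $E_\pm=e^{\pm\mu x}(f_\pm,g_\pm)$, where $p\mu^2=-2Q$.
The element $C$ is central, and
$$
B(T,E_\pm)=\mp\mu E_\pm\,,\qquad
B(E_+,E_-)=2\mu f_+f_-\,T+\mu(f_-g_++f_+g_-)\,C\,.
$$
If $\epsilon\neq0$, then $f_+f_-\neq0$ and $\mf g\simeq\mf{gl}_2$.
If $\epsilon=0$, exactly one of $f_\pm$ vanishes, and $B(E_+,E_-)$ is a non-zero multiple of $C$.
In both cases $\ad$ of any element outside $\mb CC$ has rank $2$.
\end{proof}

\begin{theorem}\label{thm:family}
Let $X=Y-s\bu'$, where $Y$ is a linear combination of flows of one of the hierarchies of \cite{DSKT14}.
Let $M$ be a regular stationary manifold of $X$.
Assume that $M$ contains a solution along which $Q\not\equiv0$ for every member of the pencil with $a\neq0$, $p=0$.
\begin{enumerate}[(a)]
\item
If $s\neq0$, or if $K$ has $p=0$, then the Lenard-Magri integrals are complete on $M$.
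\item
If $s=0$ and $K$ has $p\neq0$, then they are not complete.
Together with the flux of $\tint u$, they form a complete set in involution.
\end{enumerate}
In both cases the hierarchy is solved on $M$ by quadratures.
\end{theorem}
\begin{proof}
For a member $H$ with $a\neq0$ we have $H\delta\tint u=a\bu'$, so $X$ is Hamiltonian.
If $p\neq0$, then by Lemma \ref{lem:family}(b) the pair $(\mf g,\theta)$ has index $2$
and has the codimension $2$ property.
If $p=0$, then $\corank\pi_H\leq2$ at the given solution, by Lemma \ref{lem:family}(a).
If $p$ does not vanish identically on the pencil, it has finitely many zeros,
and Theorem \ref{thm:main}(b) applies.
If it vanishes identically, we use the given solution.
In both cases, at a generic point of $M$ all members other than $K$ induce structures of corank $2$.

For $K$ we have $B=0$ and $Y=K\delta h$ for some $h$.
By \eqref{eq:inner}, $D^*$ acts on $\ker K$ as $s\partial$.
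If $s\neq0$, then $\ker\pi_K$ consists of the constant vectors, and has dimension $2$.
If $s=0$, then $\ker\pi_K=\ker K$. In particular $K$ is non-degenerate,
and this kernel has dimension $2$ for $p=0$, and $4$ for $p\neq0$.
Lemma \ref{lem:JK} now gives (a) and the first claim of (b).

In case (b) we have $K=H_1$, and we may assume that $H_0$ has $a=1$.
At a generic point there is exactly one Jordan block, at $z=\infty$.
For $\varphi\in\ker K$, the functional $\tint\varphi\cdot\bu$ is conserved,
with flux $J_\varphi=\langle\varphi,\delta h\rangle_K$.
By Theorem \ref{thm:descent}(c), $dJ_\varphi=\varphi$.
Since $K$ has constant coefficients, the derivative of $J_\varphi$ along the vector field $\bu'$ is $-J_{\varphi'}$.
Let $J=J_{(1,0)}$ be the flux of $\tint u$. Then $\pi_0\,dJ=\bu'$, so that
$$
\pi_0(dJ,dJ_\varphi)=-J_{\varphi'}\,.
$$
For a non-constant $\varphi\in\ker K$ this function is not identically zero,
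because its differential is $-\varphi'$.
So $\ker\pi_1$ is not isotropic for $\pi_0$, and the Jordan block has size $2$.
By Lemma \ref{lem:JK}, $\dim\mc L=d/2$.
Moreover $dJ\notin\mc L$, since $\mc L$ is $\pi_0$-orthogonal to $\ker\pi_1$.
Finally, $J$ commutes with the $I^a_k$, as these are invariant under $\bu'$.
Hence we get $\frac12(d+2)$ independent integrals in involution.
The proof of Proposition \ref{prop:quadratures} applies, with $\bu'$ added to the flows.
\end{proof}

\begin{remark}\label{rem:nonempty}
Such manifolds $M$ exist for every $Y$, provided that $p$ is not identically zero on the pencil.
Indeed, a generic constant is a solution of $X=0$ at which the finitely many relevant $Q$ are non-zero.
At it the symbol of $D$ is $\lambda(A-s+O(\lambda))$ for a constant matrix $A$.
So Lemma \ref{lem:existence} applies for all but at most two values of $s$.
\end{remark}

\section{Pencils with a semisimple hydrodynamic limit}\label{sec:5}

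Give $u_i^{(n)}$ the degree $n$, and $\partial$ the degree $1$.
In this section we assume that $H_0$ and $H_1$ are finite sums of homogeneous operators of positive degree,
with coefficients polynomial in the derivatives of $\bu$.
Along a constant germ, $H(z)$ has constant coefficients, and its symbol is
$$
\sigma(\bu,z,\lambda)=\lambda\,g_z(\bu)+O(\lambda^2)\,,\qquad g_z=g_0-zg_1\,.
$$
Here $g_0,g_1$ are the contravariant metrics of the hydrodynamic limit.
Since $\sigma(-\lambda)^t=-\sigma(\lambda)$, the polynomial $\Delta=\lambda^{-\ell}\det\sigma$ is even in $\lambda$.
It has degree $\ell$ in $z$.

The pencil is called \emph{semisimple} at a point $\bu_0$ if $g_1$ is non-degenerate there,
and the roots $z_1,\dots,z_\ell$ of $\det g_z$ are distinct and form local coordinates.
In these coordinates $g_z$ is diagonal, with entries $f_i(z_i-z)$, see \cite{Fer01,DLZ08}.
The roots of $\Delta$ near $\lambda=0$ are
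\begin{equation}\label{eq:central}
z=z_i+3c_if_i\lambda^2+O(\lambda^4)\,.
\end{equation}
The $c_i$ are the \emph{central invariants} of Dubrovin, Liu and Zhang, cf.\ \cite{DLZ08}.

\begin{theorem}\label{thm:hydro}
Let the pencil be semisimple at $\bu_0$, with all $c_i(\bu_0)\neq0$.
Suppose that there are $r=\ell$ sequences \eqref{eq:LM}, with the $\delta h^a_0$ independent at $\bu_0$.
Let $Y$ be any linear combination of their flows.
Then, for all but finitely many $s$, the Lenard-Magri integrals are complete
on every regular stationary manifold of $Y-s\bu'$ containing the constant solution $\bu_0$.
\end{theorem}

Note that $Y$ vanishes on constant germs, since $\sigma(\bu,z,0)=0$.
If $Y$ has order at least $2$ and its matrix of coefficients of the highest derivatives is invertible at $\bu_0$,
then such a manifold exists for every $s$.
The proof of the theorem is based on two lemmas.
The first one is a test at a single point, in the spirit of \cite{BI14}.

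\begin{lemma}\label{lem:onepoint}
In the setting of Section \ref{sec:3.1}, suppose that at some $m\in M$
the isotropy algebra of $\pi(z)$ is reductive of rank $r$ for every $z\in\mb P^1$.
Then the Lenard-Magri integrals are complete.
\end{lemma}
\begin{proof}
Fix $z$, let $\mf k=\ker\pi(z)_m$, and let $S_z$ be the set where $\corank\pi(z)>r$.
Near $m$, the corank of $\pi(z)$ equals the corank of its Schur complement, which is a skew-symmetric form on $\mf k$.
This form vanishes at $m$, and its derivative along $P\in T_mM$ is $\langle[\cdot\,,\cdot],P\rangle$.
So the tangent cone of $S_z$ at $m$ is mapped, by the surjection $T_mM\to\mf k^*$,
into the set of non-regular elements.
Hence $S_z$ has codimension at least $3$ near $m$, or does not contain $m$.

It follows that the set of pairs $(z,m')$ with $m'\in S_z$ has dimension at most $d-2$
at every point of $\mb P^1\times\{m\}$.
Since $\mb P^1$ is compact, its projection misses some point near $m$. Now apply Lemma \ref{lem:JK}.
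\end{proof}

Along the constant germ $\bu_0$, the operator $\partial$ is a derivation of $\mf g(z)$.
Let $\mf g_\alpha$ be its generalized eigenspace with eigenvalue $\alpha$.
Its dimension is the multiplicity of $\alpha$ as a root of $\det\sigma$.
For $z\neq z_i$, the space $\mf h=\mf g_0$ consists of the constant vectors, so $\mf h=T^*_{\bu_0}$.
It is abelian, because $B(\xi,\eta)$ has positive degree for constant $\xi,\eta$.

\begin{lemma}\label{lem:roots}
Under the assumptions of Theorem \ref{thm:hydro}, there are finite sets $Z_0\subset\mb P^1$
and $\Sigma\subset\mb C\backslash\{0\}$ with the following properties.
\begin{enumerate}[(a)]
\item
For $z\in Z_0$, all non-zero roots of $\det\sigma(\bu_0,z,\lambda)$ lie in $\Sigma$.
\item
For $z\notin Z_0$, we have $z\neq z_i$, and every non-zero root $\alpha\notin\Sigma$ is simple.
The spaces $\mf g_\alpha$, $\mf g_{-\alpha}$ and $[\mf g_\alpha,\mf g_{-\alpha}]\subset\mf h$
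span a subalgebra isomorphic to $\mf{sl}_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the plane curve $\Delta(\bu_0,z,\lambda)=0$.
The polynomial $\Delta$ keeps its degree $\ell$ in $z$ at $\lambda=0$, where its roots $z_i$ are simple.
So each irreducible component is either a line $\lambda=\text{const}\neq0$,
or passes through one of the points $(z_i,0)$.
A component of the second kind has multiplicity one, and by \eqref{eq:central} it is not a line $z=\text{const}$.
Thus $\det\sigma\not\equiv0$ for each $z$.
Moreover, for all but finitely many $z$, the roots $\alpha$ on components of the second kind are simple.
They are then holomorphic functions of $\bu$, and we denote by $d\alpha$ the differential with $z$ fixed.

The norm $g_z(d\alpha,d\alpha)$ is a rational function on each such component.
Near $(z_i,0)$ we have $\alpha^2=b(z-z_i)+O((z-z_i)^2)$, where $b=1/(3c_if_i)$.
Since $g_z$ is diagonal,
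$$
g_z(d\alpha,d\alpha)=\frac{g_z(d\alpha^2,d\alpha^2)}{4\alpha^2}
=\frac{b^2f_i(z_i-z)+O((z-z_i)^2)}{4b(z-z_i)+O((z-z_i)^2)}
\longrightarrow-\frac{1}{12c_i}\neq0\,.
$$
So the norm vanishes for finitely many $z$ only.
Let $Z_0$ consist of all these exceptional values, of the $z_i$ and of $\infty$.
Let $\Sigma$ consist of the non-zero roots for $z\in Z_0$ and of the values of $\lambda$ on the lines above.
Then (a) holds.

Now let $z$ and $\alpha$ be as in (b).
Let $F=e^{\alpha x}F_0$ span $\mf g_\alpha$, and let $G=e^{-\alpha x}G_0$ span $\mf g_{-\alpha}$.
Then $\sigma(\alpha)F_0=0$ and $G_0^t\sigma(\alpha)=0$.
Since $\alpha$ is a simple root, $n=G_0\cdot\frac{\partial\sigma}{\partial\lambda}(\alpha)F_0$ is non-zero.
Differentiating the equation $\sigma(\alpha)F_0=0$ along a constant vector $P$, we get
\begin{equation}\label{eq:perturb}
G_0\cdot(\partial_P\sigma)(\alpha)F_0=-n\,\partial_P\alpha\,.
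\end{equation}
The left-hand side is $B(F,G)\cdot P$, because all the products of derivatives of $F$ and $G$ are constant.
Hence $B(F,G)=-n\,d\alpha$.

For $\xi\in\mf h$, write $B(\xi,F)=\nu F$.
Then $B(x\xi,F)=\nu xF+e^{\alpha x}F_1$ for a constant vector $F_1$.
Also, $H(z)(x\xi)$ is the constant vector $P=g_z\xi$. So \eqref{eq:J1}, applied to $x\xi$ and $F$, gives
$$
\nu\,\frac{\partial\sigma}{\partial\lambda}(\alpha)F_0+\sigma(\alpha)F_1=(\partial_P\sigma)(\alpha)F_0\,.
$$
Pairing with $G_0$ and using \eqref{eq:perturb}, we find $\nu=-g_z(\xi,d\alpha)$.
In the same way, $\xi$ acts on $G$ by $-\nu$.
For $\xi=d\alpha$ this scalar is non-zero, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hydro}]
Let $\lambda A(\lambda)$ be the symbol at $\bu_0$ of the adjoint Fr\'echet derivative of $Y$.
Here $A(\lambda)$ is a polynomial, since $Y$ vanishes on constants.
The symbol of $D^*$ is $\lambda(A(\lambda)+s)$.
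Exclude the finitely many $s$ for which $A(\lambda)+s$ is singular for some $\lambda\in\Sigma\cup\{0\}$.

By Theorem \ref{thm:descent}(b), the isotropy algebra of $\pi(z)$ at $\bu_0$ is $\mf k=\mf g(z)\cap\ker D^*$.
It is invariant under $\partial$.
By our choice of $s$, its generalized $0$-eigenspace is the space $\mf h$ of constant vectors,
and it has no eigenvalues in $\Sigma$.
So for $z\in Z_0$ the algebra $\mf k=\mf h$ is abelian of dimension $\ell$.

For $z\notin Z_0$, the algebra $\mf k$ is the sum of $\mf h$ and some of the lines $\mf g_\alpha$
of Lemma \ref{lem:roots}(b).
The derivation $\theta$ commutes with $\partial$ and kills $[\mf g_\alpha,\mf g_{-\alpha}]\neq0$.
So it acts on $\mf g_\alpha$ and $\mf g_{-\alpha}$ by opposite scalars,
and $\mf k$ contains $\mf g_{-\alpha}$ whenever it contains $\mf g_\alpha$.
The radical of $\mf k$ is invariant under $\partial$.
It contains no $\mf g_\alpha$, since each of these lies in an $\mf{sl}_2$.
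Hence the radical lies in $\mf h$ and, being an ideal, it is central.
Thus $\mf k$ is reductive.
The subalgebra $\mf h$ acts diagonally and is its own centralizer, so $\mf k$ has rank $\ell$.
The claim follows from Lemma \ref{lem:onepoint}.
\end{proof}

\section{Concluding remarks}\label{sec:6}

Theorem \ref{thm:main} also covers the Drinfeld-Sokolov hierarchy \cite{DS85}
of every simple Lie algebra $\mf s$, of rank $\ell$.
For $z\neq0$, the operator $H(z)$ is a multiple of the Poisson structure of the classical $W$-algebra,
with the top generator shifted by a constant.
If $d_i$ are the weights of the generators, its entries have orders at most $d_i+d_j-1$,
and the corresponding leading matrix is constant and invertible.
So it is regular along every germ, and $\bu'$ is Hamiltonian for it.
At the germ where the shifted generators vanish, $\mf g(z)$ is the vacuum preserving algebra,
which is isomorphic to $\mf s$ \cite{FOT93}.
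The operator $H_0$ is block triangular, with constant invertible multiples of $\partial$ as diagonal blocks,
and each of its $\ell$ Casimirs starts a Lenard-Magri sequence, see \cite{DS85,DLZ08}.
Therefore $r(z)=\ell$ for all $z$, and the integrals are complete on every regular stationary manifold.
For $\mf s=\mf{sl}_n$ this should be compared with \cite{Dic03}.

Several of the equations of \cite{DSKT14} are related to coupled KdV and Harry Dym hierarchies.
For the latter, stationary flows have been integrated by separation of variables, see \cite{SBM24,BKM24}.
Theorem \ref{thm:family} overlaps with these results in such cases, but it needs no such identification.
Its part (b) shows that condition \eqref{eq:main} can fail in natural examples.

If the data are real, a compact connected regular level set of a complete system of integrals is a torus.
By Proposition \ref{prop:quadratures}, it is filled with solutions which are quasi-periodic in $x$ and in all the times.

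We have not proved that the flows linearize on abelian varieties.
The curve $\det(\mu-\theta(z))=0$ is the natural candidate for a spectral curve.
We have also not found the missing integrals in general when \eqref{eq:main} fails,
nor treated pencils whose generic member lacks the codimension $2$ property and is not covered by Section \ref{sec:5}.

\end{document}
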